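# A Short Proof of the Regret Bound for Strategic Apple Tasting

Claude

*Autonomous unpublished manuscript*

## Abstract

A decision-maker who screens applicants may see only manipulated features, and may learn outcomes only for the applicants it accepts. Harris, Podimata, and Wu showed that a greedy least-squares algorithm has $\widetilde O(\sqrt T)$ *strategic regret* in this setting when applicants arrive stochastically. We give a short, self-contained proof of their theorem for the same algorithm. In place of matrix inversion, eigenvalue estimates, and two imported concentration theorems, we average one scalar exponential inequality over a ball. The argument also reduces the dependence of the leading term on their exponentially small diversity constant $\kappa$ from $1/\kappa$ to $1/\sqrt\kappa$. We recover their explicit bound, constants included, except in two regimes: a positive reward for rejection, and very small noise over a short horizon. In each regime we give a counterexample to the printed statement.

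## 1 Introduction

When an algorithm decides who receives a loan or a job, applicants have a reason to adjust what it sees. Its own decisions also limit what it can learn, since a bank never finds out whether a rejected applicant would have repaid. Harris, Podimata, and Wu [1] model these two effects together under the name *strategic apple tasting*. Their main theorem says that a diverse population makes deliberate exploration unnecessary. It is enough to raise the acceptance threshold by the manipulation budget and run ordinary least squares (OLS) on the applicants who clear it strictly.

Most of the work in their proof goes into showing that OLS converges on this adaptively selected sample. They bound its error by the norm of a noise vector divided by the least eigenvalue of a random Gram matrix, and then control the two separately. *We show that neither quantity has to be estimated. It suffices to know that OLS fits the data at least as well as the true parameter does.*

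### 1.1 Contributions

Our main contribution is a new proof of the regret guarantee in [1, Theorems 3.3 and B.1]. The original argument needs the closed form of OLS (their Lemma B.3), a coordinatewise application of Shamir's martingale inequality [2] (Lemma B.4), and Tropp's matrix Azuma inequality [3] (Lemma B.5). We replace all three by Lemma A.3, which is proved directly from the definition of sub-Gaussian noise, Jensen's inequality, and Tonelli's theorem. No covering argument or imported concentration theorem is used.

The resulting bound has leading term $O\big(\sigma\sqrt{dT\log(T/\gamma)/\kappa}\big)$, where the original has $1/\kappa$ outside the square root. Our bound also has an additive start-up cost that is logarithmic in $T$. Section 3.1 derives the original inequality from ours and explains why that inequality needs two qualifications.

### 1.2 Related work

**Strategic classification and apple tasting.** The model of [1] combines strategic classification [4] with the one-sided feedback of Helmbold, Littlestone, and Long [5]. Later work studies each of these for general hypothesis classes [6, 7, 8], but we know of no other proof of the theorem considered here. The algorithm, the reduction from regret to estimation error, and the second-moment calculation on a cap all come from [1]. We reprove the last two.

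**Greedy contextual bandits.** Bastani, Bayati, and Khosravi [9] and Kannan et al. [10] show that diverse contexts can replace exploration. Like [1], they use matrix concentration to show that the least eigenvalue of the Gram matrix grows. We use diversity only inside a one-round scalar expectation.

**Exponential bounds for estimators.** Controlling an estimator through exponential moments of its excess loss is a classical method; see Zhang [11] and Golubev and Spokoiny [12]. Closest in purpose is Ziemann [13], who uses this method to avoid lower-tail estimates for Gaussian autoregressions. That argument relies on a Gaussian total variation estimate and treats continuous classes by discretization. Ours needs neither.

**Averaging over parameters.** Integrating an exponential supermartingale over its parameter is the method of mixtures, used for linear bandits in [14]. Restricting such an integral to a small neighborhood of an optimizer appears in Blum and Kalai [15], and for confidence sequences in Lee, Yun, and Jun [16]. We also borrow the smoothing of a quadratic by a centered perturbation from PAC-Bayesian analyses of least squares [17], and localization by convexity from M-estimation [18]. The confidence sets of [14, 16] have a data-dependent shape, so a further argument is needed to bound their diameter. We put the diversity constant into the exponent before averaging, which bounds the Euclidean error directly.

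## 2 Setting and background

A principal meets $T$ agents in sequence. Agent $t$ has a private context $x_t$ in the unit ball of $\mathbb R^d$, where $d\ge2$. The principal announces a policy $\pi_t:\mathbb R^d\to\{0,1\}$, the agent reports $x_t'$, and the decision is $a_t=\pi_t(x_t')$. All norms are Euclidean, and $x[i]$ is the $i$-th coordinate of $x$.

**Definition 2.1 (Lazy best response).** Fix a known budget $\delta\in(0,1)$. If $\pi_t$ accepts some point within distance $\delta$ of $x_t$, the agent reports the nearest accepted point. Otherwise $x_t'=x_t$.

Rejection earns a known reward $r_t(0)=r_0$. Acceptance earns
$$r_t(1)=\langle\theta,x_t\rangle+\epsilon_t,$$
which is observed only if $a_t=1$. The vector $\theta$ is unknown. The noise is i.i.d., independent of the contexts, and satisfies $\mathbb E e^{\lambda\epsilon_t}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$, where $\sigma>0$. As in the proof of [1, Theorem B.1], rewards are normalized so that a wrong decision costs at most $2$ in mean: $|\langle\theta,x\rangle-r_0|\le2$ on the unit ball.

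**Definition 2.2 (Strategic regret).** Let $a_t^*=\mathbf 1\{\langle\theta,x_t\rangle\ge r_0\}$ be the best decision for the true context. Then
$$\operatorname{Reg}(T)=\sum_{t=1}^T\big(r_t(a_t^*)-r_t(a_t)\big).$$

The appendix of [1] works with mean rewards in place of realized rewards. All of our results hold for both versions.

## 3 Strategic regret from one exponential inequality

Let $U^d$ be the uniform distribution on the unit ball. (This set is called a sphere in [1], whose volume computations concern the solid ball. The proof of our regret bound applies unchanged to the surface measure.)

**Assumption 3.1 (Bounded density ratio).** The contexts are i.i.d., and their law has a density with respect to $U^d$ that is at least $c_0>0$ everywhere.

The bound involves the same constants as in [1]:
$$c_1=\mathbb P_{U^d}(x[1]\ge\delta),\qquad c_2=\mathbb E_{U^d}\big[x[2]^2\mid x[1]\ge\delta\big],\qquad \kappa=c_0c_1c_2.$$

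> **Algorithm 1: SA-OLS [1]**
>
> Accept everyone in rounds $1,\dots,d$ and store the pairs $(x_t',r_t(1))$.
>
> For $t=d+1,\dots,T$:
> 1. Let $\widehat\theta_t$ minimize the squared error on the stored pairs.
> 2. Announce the policy that accepts when $\langle\widehat\theta_t,x_t'\rangle\ge r_0+\delta\|\widehat\theta_t\|$.
> 3. If the report satisfies this inequality strictly, store $(x_t',r_t(1))$.

Our analysis rests on three observations.

**Decisions are greedy in the true context.** An agent can raise their score by at most $\delta\|\widehat\theta_t\|$, and can attain this increase. Hence $a_t=\mathbf 1\{\langle\widehat\theta_t,x_t\rangle\ge r_0\}$ for $t>d$. If $a_t\ne a_t^*$, then $r_0$ lies between $\langle\widehat\theta_t,x_t\rangle$ and $\langle\theta,x_t\rangle$. The mean regret $\Delta_t$ of round $t$ therefore satisfies
$$\Delta_t:=(a_t^*-a_t)\big(\langle\theta,x_t\rangle-r_0\big)\le\|\widehat\theta_t-\theta\|\qquad(t>d).\tag{1}$$

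**Stored contexts are truthful.** Nobody moves in the first $d$ rounds. Later, an agent who moves stops exactly on the boundary and is not stored. Put $z_t=x_t$ if round $t$ is stored, and $z_t=0$ otherwise. Then $\|z_t\|\le1$, and $z_t$ is determined by $x_t$ and the earlier rounds.

**A good fit has good neighbors.** Every parameter on the segment from $\theta$ to the OLS estimate fits the stored data at least as well as $\theta$. Because the loss is quadratic, a small ball around such a parameter fits almost as well on average. This lets us pass from fixed parameters to the random estimate by integration.

**Theorem 3.2 (Informal; detailed version in Theorem A.1).** *Under Assumption 3.1, with $r_0\le0$, Algorithm 1 satisfies*
$$\operatorname{Reg}(T)=O\left(\sigma\sqrt{\frac{dT\log(4T/\gamma)}{\kappa}}+\frac{d\log(4T/\gamma)}{\kappa}\right)$$
*with probability at least $1-\gamma$. Moreover, $c_1\ge(1-\delta)^{(d+1)/2}/(d+1)$ and $c_2\ge(1-\delta)/(3d)$.*

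*Proof sketch (complete proof in Appendix A.1).* Each round stores every context in some cap, so $z_t$ has conditional second moment at least $\kappa$ in every direction. For a fixed parameter near $\theta$, this gives an exponential-moment inequality for its excess loss. We integrate that inequality over parameters and apply Jensen's inequality on a small ball. The result is $\|\widehat\theta_{t+1}-\theta\|=\widetilde O(\sigma\sqrt{d/(\kappa t)})$ after the start-up period, and we sum using (1). ∎

### 3.1 Recovering the original bound

Theorem B.1 of [1] states that, with probability $1-\gamma$,
$$\operatorname{Reg}(T)\le4d+\frac8\kappa\sqrt{14\,d\sigma^2T\log(4dT/\gamma)}.\tag{2}$$
Its proof takes the rejection reward to be zero, which is covered by our hypothesis $r_0\le0$.

**Corollary 3.3.** *Under the hypotheses of Theorem 3.2, inequality (2) holds with probability at least $1-\gamma$ provided that*
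$$\sigma^2\ge\kappa/8\qquad\text{or}\qquad\sigma^2T\ge2d\log(4T/\gamma).$$

Thus (2) holds at every noise level once $T$ is large enough. It holds at every horizon unless $\sigma^2$ is below a threshold that, for fixed $\delta$, is exponentially small in $d$. Neither the condition on $\sigma$ nor the condition on $r_0$ can simply be deleted.

**Proposition 3.4.** *Inequality (2) can fail with probability greater than $\gamma$ in each of the following cases:*

*(a) $r_0=0$, with $T$, $\gamma$, and $\kappa$ fixed and $\sigma$ sufficiently small;*

*(b) $0<r_0<1$, where Algorithm 1 can have linear regret with constant probability.*

The discrepancy in (a) comes from [1, Lemma B.5], where a deviation term is added to an eigenvalue lower bound instead of being subtracted. With that sign corrected, the original argument needs a start-up period of order $\kappa^{-2}\log(dT/\gamma)$. Ours is of no larger order, since $d\le1/(2\kappa)$ (see Appendix A.2).

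## 4 Conclusion

The $\widetilde O(\sqrt T)$ guarantee for SA-OLS follows from a second-moment bound on a cap and one averaged exponential inequality. Two questions remain.

**Dependence on the cap.** The factor $1/\sqrt\kappa$ is still exponential in $d$. We have not determined the best possible dependence for this algorithm.

**Positive rejection rewards.** When $r_0>0$, the algorithm can stop collecting data permanently. It would be useful to know how little forced exploration repairs this.

## A Proofs for Section 3

We write $\mathbb E_{t-1}$ for expectation given the contexts and noise of rounds $1,\dots,t-1$.

### A.1 Proof of Theorem 3.2

**Theorem A.1.** *Suppose Assumption 3.1 holds and $r_0\le0$. Let $\gamma\in(0,1)$ and $n=16d\log(4T/\gamma)/\kappa$. With probability at least $1-\gamma$, Algorithm 1 satisfies*
$$\operatorname{Reg}(T)\le2+2\min\{n,T\}+3\sigma\sqrt{nT}.$$

*Proof.* We first bound $\sum_t\Delta_t$. This sum vanishes if $\theta=0$ and $r_0=0$, so we exclude that case here and in Lemmas A.2 and A.3. For $t\ge d$, define the clipped error
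$$u_t=\frac{\widehat\theta_{t+1}-\theta}{\max\{\sigma,\|\widehat\theta_{t+1}-\theta\|\}}.$$
For $d\le t<T$, Lemma A.3 below and Markov's inequality give
$$\mathbb P\big(t\|u_t\|^2>n\big)\le e^{1/4}(4T)^{d/2}\Big(\frac{\gamma}{4T}\Big)^{d}\le\frac{\gamma}{2T},$$
where we used $d\ge2$. Note that $n>d$. So with probability at least $1-\gamma/2$, every $t$ with $n<t<T$ has $\|u_t\|\le\sqrt{n/t}<1$. For these $t$ the clipping is inactive, and (1) gives $\Delta_{t+1}\le\sigma\sqrt{n/t}$. There are at most $1+\min\{n,T\}$ other rounds, each costing at most $2$. Hence
$$\sum_{t=1}^T\Delta_t\le2+2\min\{n,T\}+2\sigma\sqrt{nT}.$$

Realized rewards add the term $N=\sum_t(a_t^*-a_t)\epsilon_t$. Each coefficient lies in $[-1,1]$ and is determined before $\epsilon_t$ is drawn, so $\mathbb Ee^{\lambda N}\le e^{\lambda^2\sigma^2T/2}$. Markov's inequality with $\lambda=\sqrt{n/T}/\sigma$ gives $\mathbb P(N>\sigma\sqrt{nT})\le e^{-n/2}\le\gamma/2$. ∎

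**Lemma A.2.** *For all $t\ge1$ and $v\in\mathbb R^d$, almost surely $\mathbb E_{t-1}\langle v,z_t\rangle^2\ge\kappa\|v\|^2$.*

*Proof.* Given the past, round $t$ stores every context in some cap $\{x:\langle\omega,x\rangle>\delta\}$ with $\|\omega\|=1$. For $t\le d$ any $\omega$ works. For $t>d$, take $\omega=\widehat\theta_t/\|\widehat\theta_t\|$ and use $r_0\le0$. (We treat $\widehat\theta_t=0$ at the end.)

Choose orthonormal coordinates in which $\omega=e_1$, and let $m_i=\mathbb E_{U^d}[x[i]^2\mathbf 1\{x[1]>\delta\}]$. Mixed moments on the cap vanish by reflection, so Assumption 3.1 gives
$$\mathbb E_{t-1}\langle v,z_t\rangle^2\ge c_0\sum_{i=1}^d m_i\,v[i]^2.$$
For $i\ge2$ we have $m_i=c_1c_2$. Also $m_1\ge m_2$, because by symmetry
$$4(m_1-m_2)=\mathbb E_{U^d}\Big[\big(x[1]^2-x[2]^2\big)\big(\mathbf 1\{|x[1]|>\delta\}-\mathbf 1\{|x[2]|>\delta\}\big)\Big],$$
and the two factors never have opposite signs. This gives the stated bound.

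If $\widehat\theta_t=0$ and $r_0<0$, every context is stored and any $\omega$ works. If $r_0=0$, then $\widehat\theta_t=0$ has probability zero. Indeed, it forces $\sum_{s<t}r_s(1)z_s=0$. The first summand is almost surely nonzero because $\theta\ne0$, and each later context is almost surely not parallel to the preceding nonzero partial sum. ∎

**Lemma A.3.** *For every $t\ge d$,*
$$\mathbb E\exp\big(\kappa t\|u_t\|^2/16\big)\le e^{1/4}(4t)^{d/2}.$$

*Proof.* Define
$$F(v)=\sum_{s=1}^t\Big(\langle v,z_s\rangle^2-\frac{2\epsilon_s}{\sigma}\langle v,z_s\rangle\Big),\qquad G(v)=\frac{\kappa t\|v\|^2}{16}-\frac{F(v)}4.$$
On the stored data, $\sigma^2F(v)$ is the squared error of $\theta+\sigma v$ minus that of $\theta$. The point $\theta+\sigma u_t$ lies on the segment from $\theta$ to the minimizer $\widehat\theta_{t+1}$, so $F(u_t)\le0$ by convexity.

Fix $v$ with $\|v\|\le2$, and put $y=\langle v,z_s\rangle\in[-2,2]$. Then
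$$\mathbb E_{s-1}\exp\Big(\frac{y\epsilon_s}{2\sigma}-\frac{y^2}4\Big)\le\mathbb E_{s-1}e^{-y^2/8}\le1-\frac{\mathbb E_{s-1}y^2}{16}\le e^{-\kappa\|v\|^2/16}.$$
The first inequality integrates out $\epsilon_s$, the second uses $e^{-a}\le1-a/2$ on $[0,1]$, and the third uses Lemma A.2. Applying this successively for $s=t,\dots,1$ gives
$$\mathbb Ee^{G(v)}\le1\qquad\text{whenever }\|v\|\le2.\tag{3}$$

Now hold the data fixed. Let $B_\rho$ be the ball of radius $\rho$ about the origin, and let $w$ be uniform on $B_{1/\sqrt t}$. Terms linear in $w$ average to zero, so
$$\mathbb E_wF(u_t+w)=F(u_t)+\sum_{s=1}^t\mathbb E_w\langle w,z_s\rangle^2\le1,\qquad\mathbb E_w\|u_t+w\|^2\ge\|u_t\|^2.$$
Since $u_t+w\in B_2$, Jensen's inequality yields
$$\exp\Big(\frac{\kappa t\|u_t\|^2}{16}-\frac14\Big)\le\mathbb E_we^{G(u_t+w)}\le\frac1{\operatorname{vol}B_{1/\sqrt t}}\int_{B_2}e^{G(v)}\,dv.$$
By Tonelli's theorem and (3), the right side has expectation at most $\operatorname{vol}B_2/\operatorname{vol}B_{1/\sqrt t}=(4t)^{d/2}$. ∎

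This completes the proof of the regret bound. The last lemma supplies the numerical estimates in Theorem 3.2.

**Lemma A.4.** *We have $c_1\ge(1-\delta)^{(d+1)/2}/(d+1)$ and $c_2\ge(1-\delta)/(3d)$.*

*Proof.* Under $U^d$, the coordinate $x[1]$ has density $A(1-s^2)^{(d-1)/2}$ on $[-1,1]$. Its maximum $A$ is at least $1/2$, so
$$c_1\ge\frac12\int_\delta^1(1-s)^{(d-1)/2}\,ds=\frac{(1-\delta)^{(d+1)/2}}{d+1}.$$
The density decreases on $[\delta,1]$, so $\mathbb E[x[1]\mid x[1]\ge\delta]\le(1+\delta)/2$. Given $x[1]=s\ge\delta$, the other coordinates are uniform on a $(d-1)$-dimensional ball of radius $\sqrt{1-s^2}$. Each has second moment $(1-s^2)/(d+1)\ge(1-s)/(d+1)$. Therefore $c_2\ge\frac{1-\delta}{2(d+1)}\ge\frac{1-\delta}{3d}$. ∎

For fixed $\delta$ and large $d$, the first estimate exceeds $(1-\delta)^{d/2}/d^2$, as required in [1, Theorem 3.3]. The second implies the bound $c_2\ge\frac1{3d}\big(\frac34-\frac\delta2-\frac{\delta^2}4\big)^3$ of [1, Lemma B.7], since the expression in parentheses lies in $[0,1-\delta]$. The informal Theorem 3.3 of [1] omits the factor $1/(3d)$. A factor of this order is necessary because $c_2\le1/(d+1)$.

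### A.2 Proof of Corollary 3.3

*Proof.* Since $c_0\le1$, symmetry gives $\kappa\le\frac12\mathbb E_{U^d}x[2]^2\le\frac1{2d}\le\frac14$. Put $L=\log(4T/\gamma)$ and $R=\sigma\sqrt{dTL}/\kappa$. Then
$$3\sigma\sqrt{nT}=12\sqrt\kappa\,R\le6R.$$
If $\sigma^2\ge\kappa/8$, then
$$2\min\{n,T\}\le2\sqrt{nT}=8\sqrt\kappa\,R/\sigma\le16\sqrt2\,R.$$
If instead $\sigma^2T\ge2dL$, then
$$2\min\{n,T\}\le2n=32R\sqrt{dL/(\sigma^2T)}\le16\sqrt2\,R.$$
In either case Theorem A.1 gives $\operatorname{Reg}(T)\le2+(6+16\sqrt2)R$. Since $6+16\sqrt2<29<8\sqrt{14}$, this implies (2). ∎

### A.3 Proof of Proposition 3.4

*Proof.* In both examples $d=2$, $\theta=e_1$, the budget $\delta\in(0,1)$ is arbitrary, and $\epsilon_t=\sigma\xi_t$ with $\xi_t$ standard Gaussian.

**(a)** Take $r_0=0$, $T=22$, and $\sigma<1$. Draw contexts from the equal mixture of $U^2$ and the uniform distribution on $B_\sigma$, so that $c_0=1/2$. With probability $1/4$, the first two contexts come from the second component. In that case
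$$\widehat\theta_3=e_1+Y^{-1}(\xi_1,\xi_2)^\top,$$
where the rows of $Y$ are independent draws from $U^2$. This law has full support and does not depend on $\sigma$. Hence there is $p>0$, independent of $\sigma$, such that with probability at least $p$,
$$\|\widehat\theta_3+e_1\|<\tfrac12\qquad\text{and}\qquad x_t[1]>\tfrac12\quad\text{for }3\le t\le22.$$
On this event $\langle\widehat\theta_3,x_t\rangle<0$ for all twenty agents. They are all rejected, the estimate never changes, and $\sum_t\Delta_t\ge10$. The noise changes the regret by at most $\sigma\sum_t|\xi_t|$, which tends to zero in probability as $\sigma\to0$.

Fix $\gamma=p/2$. For small $\sigma$, the regret exceeds $9$ with probability greater than $\gamma$, whereas the right side of (2) tends to $8$.

**(b)** Take uniform contexts, any $\sigma>0$, and $r_0\in(0,1)$. Given the first two contexts, $\widehat\theta_3$ is almost surely a nondegenerate Gaussian. So $\|\widehat\theta_3\|<r_0$ with some probability $p>0$ that does not depend on $T$. On this event every later agent is rejected. By the law of large numbers, almost surely on this event,
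$$\operatorname{Reg}(T)/T\longrightarrow\mathbb E_{U^2}\max\{x[1]-r_0,0\}>0.$$
Thus the guarantee (2) fails for $\gamma=p/2$ and all sufficiently large $T$. ∎
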